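\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bbJ}{\mathbb J}
\newcommand{\mbp}{\mathbf p}
\newcommand{\mcL}{\mathcal L}
\newcommand{\mft}{\mathfrak t}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\ddb}{\partial\bar\partial}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\id}{id}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\rm\bf Remark}
\numberwithin{equation}{section}

\title[Closed projective manifolds with special unitary holonomy]{Closed projective manifolds with special unitary holonomy and indefinite Sasaki--Einstein geometry}
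\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $p,q\geq1$ with $p+q\geq3$ we construct closed, simply connected projective manifolds with tractor holonomy exactly $\SU(p,q)$ on which all three curved orbits occur. Each consists of two complete indefinite Sasaki--Einstein manifolds, joined smoothly along their common projective infinity. Existence is governed by a variational principle. We prove that the Reeb field of a closed structure, if it lies in a compact torus of symmetries, is a critical point of a volume function, even though the radial function of the cone changes sign. For a large class of Calabi--Yau bundles over K\"ahler--Einstein manifolds this condition is also sufficient. In dimension five, the cones $Y^{n,l}$ with $l>n$ have two solutions when $3l^2<4n^2$, and no torus-invariant solution with positive fibre weights otherwise. Finally we show that, in every signature, the flat sphere is isolated among projective structures with a parallel tractor metric.
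\end{abstract}

\subjclass[2020]{Primary 53A20, 53C25, 53C29; Secondary 32Q20, 32W20, 53C50}
\keywords{Projective differential geometry, Sasaki--Einstein manifolds, curved orbit decompositions, volume extremisation}
\maketitle

\section{Introduction}

A Sasaki--Einstein manifold is a level set of the squared radius $\tau$ of a Ricci-flat K\"ahler cone. When the cone is indefinite, $\tau$ can change sign. Its positive and negative level sets are then two different Sasaki--Einstein manifolds, and both are asymptotic to the null cone $\{\tau=0\}$. Gover, Neusser and Willse \cite{GNW}, building on \cite{Arm,CGH1,CGH2}, showed that projective geometry treats these three pieces as a single smooth object.

Recall that a projective structure $\mbp$ on a manifold $M$ is a class of torsion-free connections with the same unparametrised geodesics, and that it determines a connection on a bundle of rank $\dim M+1$, the tractor connection. Suppose that the holonomy of this connection lies in $\SU(p,q)$. By \cite{GNW}, $M$ then decomposes into \emph{curved orbits}
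\[
M=M_+\cup M_0\cup M_- .
\]
The open sets $M_\pm$ carry Sasaki--Einstein metrics $g_\pm$, whose Reeb fields extend to a single vector field $k$ on $M$. The hypersurface $M_0$ is locally the Fefferman space of a CR manifold, and it is the projective infinity of both metrics. The model is the flat sphere of rays in $\C^{p,q}$.

The curved examples with $M_0\neq\emptyset$ given in \cite{GNW} are collars around $M_0$, so they do not show whether the global picture of the model has any curved counterpart. There is reason for doubt. If $q=1$, the Einstein equation is transversally elliptic on $M_-$, where it is the equation of Cheng and Yau \cite{CY}. Its solution is smooth up to $M_0$ only if a CR invariant vanishes; Ebenfelt, Xiao and Xu \cite{EXX} found disc bundles for which this happens. On $M_+$ the equation is ultrahyperbolic, and no free data remain with which to make the solution close up. If $p,q\geq2$, neither side is elliptic. Our first result is that closed examples nevertheless exist in every signature, and with the largest possible holonomy. We know of no earlier ones with this holonomy and $M_0\neq\emptyset$.

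\begin{theoremA}
Let $p,q\geq1$ and $p+q\geq3$. There are infinitely many inequivalent closed, simply connected projective manifolds of dimension $2(p+q)-1$ such that:
\begin{itemize}
\item the holonomy group of the tractor connection is $\SU(p,q)$;
\item the curved orbits $M_+$, $M_0$ and $M_-$ are nonempty and connected;
\item both Sasaki--Einstein metrics $g_\pm$ are geodesically complete.
\end{itemize}
\end{theoremA}

In Section \ref{sec:volume} we find the obstruction that such examples have to overcome. Let a compact torus $T$, with Lie algebra $\mft$, act on a closed oriented manifold of dimension $2m+1$. If $\xi\in\mft$ vanishes nowhere, choose an invariant $1$-form $\eta$ with $\eta(\xi)=1$ and set
\begin{equation}\label{eq:V}
V(\xi):=\int_M\eta\wedge(d\eta)^m .
\end{equation}
This does not depend on $\eta$. For Riemannian Sasaki--Einstein manifolds, Martelli, Sparks and Yau \cite{MSY} proved that the Reeb field is a critical point of $V$. When $M_0\neq\emptyset$ the Sasaki contact forms blow up along $M_0$ and both metrics $g_\pm$ have infinite volume, so their argument does not apply. The conclusion remains true.

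\begin{theoremB}
Let $(M,\mbp)$ be a closed projective manifold whose tractor bundle carries a parallel Hermitian structure $(h,\bbJ)$, of any signature, and a parallel complex volume form $\Omega$. Let $T$ be a compact torus of automorphisms of $(\mbp,h,\bbJ)$ with $k\in\mft$, and let $\mft_0\subset\mft$ be the subspace preserving $\Omega$. Then $k$ is a critical point of the restriction of $V$ to $k+\mft_0$.
\end{theoremB}

In Section \ref{sec:bundles} we prove the converse for the following manifolds. Let $B=\prod_jB_j$ be a product of compact K\"ahler--Einstein manifolds $(B_j,\omega_j)$ of complex dimensions $d_j\geq1$, with Ricci forms $\kappa_j\omega_j$. Write $K$ for its canonical bundle, and put $d:=\sum d_j$ and $N:=d+2$. Let $n\geq1$, and let $\mcL\to B$ be a Hermitian holomorphic line bundle whose local holomorphic frames $e$ satisfy $i\ddb\log|e|^2=n\sum a_j\omega_j$, for constants $a_j$. We put $b_j:=\kappa_j-a_j$ and assume that
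\begin{equation}\label{eq:signs}
a_jb_j<0\quad\text{for all }j .
\end{equation}
Define
\begin{equation}\label{eq:Y}
Y:=\{(u_0,u_1,u_2)\in\mcL\oplus(K^n\otimes\mcL^{-1})\oplus K:\ u_0u_1=u_2^n\}\setminus\{\text{zero section}\}.
\end{equation}
This is a bundle over $B$ with fibre $(\C^2\setminus\{0\})/\Z_n$, and it has a canonical holomorphic volume form $\Omega$. A $2$-torus $T$ rotates the two coordinates of $\C^2$. For $\alpha=(\alpha_0,\alpha_1)$ with $\alpha_0,\alpha_1>0$, let $X_\alpha$ generate the dilations of these coordinates with weights $\alpha_0,\alpha_1$. The quotient $M$ of $Y$ by these dilations is a closed lens space bundle over $B$. Finally, set
\begin{equation}\label{eq:V0}
P(y_0,y_1):=\prod_j(a_jy_0+b_jy_1)^{d_j},\qquad
V_0(\alpha):=\int_0^1\frac{P(1-t,t)\,dt}{(\alpha_0(1-t)+\alpha_1t)^N}.
\end{equation}

\begin{theoremC}
Let $\alpha$ lie on the segment $\alpha_0+\alpha_1=N$, $\alpha_0,\alpha_1>0$. The following are equivalent:
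\begin{enumerate}
\item[(a)] $\alpha$ is a critical point of $V_0$ on this segment.
\item[(b)] There is a smooth, real, $T$-invariant function $\tau$ on $Y$ such that $X_\alpha\tau=2\tau$ and $(i\ddb\tau)^N$ is a nonzero constant multiple of $\Omega\wedge\bar\Omega$.
\end{enumerate}
When they hold, $\tau$ can be chosen so that it determines a projective structure on $M$ with the three properties listed in Theorem A, where
\[
p=1+\sum_{a_j>0}d_j,\qquad q=1+\sum_{a_j<0}d_j .
\]
\end{theoremC}

The implication (b)$\Rightarrow$(a) holds for arbitrary invariant potentials. For the other implication we use the ansatz of Calabi \cite{Cal}. As in the work of Gauntlett, Martelli, Sparks and Waldram \cite{GMSW1,GMSW2} on the definite case, we ask only that the cone be smooth, and not the leaf space of $k$. The new point is that the momentum variable of the transverse metric passes through infinity, which is where $M_0$ lies. In suitable coordinates the equation is regular there, and its solution is a polynomial.

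In Section \ref{sec:rigidity} we show that curved examples cannot be found by perturbing the model. No complex structure is needed for this.

\begin{theoremD}
Let $h_0$ be a nondegenerate symmetric bilinear form on $\R^\nu$, $\nu\geq5$, viewed as a parallel tractor metric on the flat sphere $S^{\nu-1}$. There are an integer $j_0$ and $\epsilon_0>0$ with the following property. Any projective structure on $S^{\nu-1}$ that has a parallel tractor metric $h$ with $\|h-h_0\|_{C^{j_0}}<\epsilon_0$ is flat.
\end{theoremD}

For definite $h_0$ this is the familiar isolation of the round sphere among Einstein manifolds. For indefinite $h_0$ the Fourier transform takes the place of ellipticity.

In Section \ref{sec:realisation} we deduce Theorem A and give further examples. Every compact K\"ahler--Einstein manifold with nonzero Einstein constant occurs as a base $B$. In dimension five we obtain infinitely many structures on $S^2\times S^3$. They come in pairs on a single complex cone, in contrast with the uniqueness of the Reeb field in the definite case \cite{MSY}.

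We do not classify closed structures. In particular, we prove the sufficiency of the condition in Theorem B only for the manifolds \eqref{eq:Y}, and we do not know whether a sphere can carry a curved structure with holonomy in $\SU(p,q)$ and $M_0\neq\emptyset$.

\section{Background on Thomas cones and notation}

All manifolds are smooth and connected. Signatures of Hermitian forms are counted over $\C$.

\subsection{Cones and tractor metrics}
A \emph{cone} over $M$ is a principal $\R_+$-bundle $\mathcal C\to M$, and we write $X$ for its fundamental vector field. A \emph{cone metric} is a pseudo-Riemannian metric $h$ on $\mathcal C$ whose Levi-Civita connection satisfies $\nabla X=\id$. Its curvature then satisfies
\begin{equation}\label{eq:RX}
R(a,b)X=0 .
\end{equation}
We use the following form of Thomas's description of projective structures.

\begin{proposition}[see \cite{CGH1,Fox,GPW}]\label{prop:thomas}
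Projective structures on $M$ with a parallel tractor metric correspond to Ricci-flat cone metrics on cones over $M$. The cone is identified with the bundle of positive projective densities of weight $-1$. Tractor fields are the vector fields on $\mathcal C$ that are parallel along $X$, and the tractor connection is induced by the Levi-Civita connection.
\end{proposition}

In particular the two connections have the same holonomy group, and $\mbp$ is flat if and only if $h$ is flat. We put $\tau:=h(X,X)$. Since $d\tau=2h(X,\cdot)$, this function has no critical points. The curved orbits $M_+$, $M_0$, $M_-$ are the images of the sets where $\tau$ is positive, zero and negative.

\subsection{Hermitian structures}
A parallel Hermitian structure makes $(\mathcal C,h,\bbJ)$ pseudo-K\"ahler, of complex dimension $N=m+1$, where $\dim M=2m+1$. We put $k:=\bbJ X$, and use the same symbol for its projection to $M$, which vanishes nowhere.

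\begin{theorem}[{\cite[Theorems B and C]{GNW}}]
Suppose $m\geq2$. The hypersurfaces $\{\tau=\pm1\}$ with the metrics $\pm h$ project to Sasaki--Einstein structures $(g_\pm,k)$ on $M_\pm$. If $M_0$ is nonempty, it carries a locally Fefferman conformal structure, and $M_\pm\cup M_0$ is a projective compactification of $g_\pm$ of order $2$.
\end{theorem}

\begin{lemma}\label{lem:potential}
Let the cone $\mathcal C$ be a complex $N$-manifold on which $\R_+$ acts holomorphically, and let $\Omega$ be a holomorphic volume form. Suppose that a real function $\tau$ satisfies $X\tau=2\tau$ and $(\bbJ X)\tau=0$, and that $(i\ddb\tau)^N$ is a nonzero constant multiple of $\Omega\wedge\bar\Omega$. Then $h_{a\bar b}:=\partial_a\partial_{\bar b}\tau$ is a Ricci-flat cone metric, $h(X,X)=\tau$, and $\Omega$ is parallel.
\end{lemma}

\begin{proof}
The metric is nondegenerate and $\Omega$ has constant norm. Hence $\Omega$ is parallel and $h$ is Ricci-flat. Write $X=Z+\bar Z$ with $Z$ holomorphic. Then $Z\tau=\tau$, so $h_{a\bar b}Z^a=\partial_{\bar b}\tau$. Contracting with $\bar Z^{\bar b}$ gives $h(X,X)=\tau$, and differentiating gives $\nabla_cZ^a=\delta^a{}_c$.
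\end{proof}

\section{The volume function}\label{sec:volume}

\subsection{Invariance}
The number \eqref{eq:V} is a secondary invariant of a flow, of the kind studied in \cite{GNT}. We need to compute it with complex-valued forms.

\begin{lemma}\label{lem:V}
Let $\xi$ be a vector field on a closed oriented $(2m+1)$-manifold. Let $\eta$ be a complex-valued $\xi$-invariant $1$-form such that $\eta(\xi)$ vanishes nowhere. Then
\begin{equation}\label{eq:Vgen}
V(\xi)=\int_M\frac{\eta\wedge(d\eta)^m}{\eta(\xi)^{m+1}}
\end{equation}
is independent of $\eta$.
\end{lemma}

\begin{proof}
The integrand is unchanged if $\eta$ is divided by $\eta(\xi)$, so we may assume $\eta(\xi)=1$. Join two such forms by a line $\eta_s=\eta+s\beta$. Both $\beta$ and $d\eta_s$ are annihilated by $\xi$, so the top-degree form $\beta\wedge(d\eta_s)^m$ is zero. By Stokes' theorem the $s$-derivative of $\int\eta_s\wedge(d\eta_s)^m$ is $(m+1)\int\beta\wedge(d\eta_s)^m=0$.
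\end{proof}

\subsection{Proof of Theorem B}

\begin{proof}[Proof of Theorem B]
The torus acts on the cone and commutes with $\R_+$. We identify $M$ with the image of a $T$-equivariant section. Let $\lambda:=h(\bbJ X,\cdot)$. This form is $T$-invariant, and
\[
\lambda(k)=\tau,\qquad d\lambda=2h(\bbJ\,\cdot,\cdot),\qquad \iota_Xd\lambda=2\lambda .
\]
Fix $v\in\mft_0$ and put $\mu:=\lambda(v)$.

Choose a real $T$-invariant $1$-form $\beta$ on $M$ with $\beta(k)=1$. For $\epsilon>0$ the form $\eta_\epsilon:=\lambda|_M+i\epsilon\beta$ satisfies $\eta_\epsilon(k)=\tau+i\epsilon\neq0$. So \eqref{eq:Vgen}, with $\eta=\eta_\epsilon$, computes $V(\xi)$ for all $\xi\in\mft$ near $k$. Differentiating,
\[
dV_k(v)=-N\int_M\frac{\eta_\epsilon(v)\,\eta_\epsilon\wedge(d\eta_\epsilon)^m}{(\tau+i\epsilon)^{N+1}} .
\]
Zero is a regular value of $\tau|_M$, because $d\tau\neq0$ on $\mathcal C$ and $d\tau(X)=0$ where $\tau=0$. Hence $(\tau+i\epsilon)^{-N-1}$ converges to the distribution $(\tau+i0)^{-N-1}$ as $\epsilon\to0$, while the numerator converges smoothly. We obtain
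\begin{equation}\label{eq:futaki}
dV_k(v)=-N\int_M(\tau+i0)^{-N-1}\,\mu\,\lambda\wedge(d\lambda)^m .
\end{equation}

It remains to show that this integrand is exact. Since $v$ is real holomorphic and preserves $\Omega$, so does $\bbJ v$. Therefore $\bbJ v$ preserves the volume form $\varpi:=(d\lambda)^N$. It also commutes with $X$, and $(\bbJ v)\tau=2h(X,\bbJ v)=-2\mu$. On the set $\{\tau\neq0\}$ the form $\tau^{-N}\iota_{\bbJ v}\varpi$ is thus $X$-invariant, with differential $2N\mu\,\tau^{-N-1}\varpi$. Put $\chi:=\iota_X\iota_{\bbJ v}\varpi$. Cartan's formula and the identity $\iota_X\varpi=2N\lambda\wedge(d\lambda)^m$ give
\[
d(\tau^{-N}\chi)=-4N^2\tau^{-N-1}\mu\,\lambda\wedge(d\lambda)^m .
\]
Equivalently,
\[
\tau\,d\chi-N\,d\tau\wedge\chi=-4N^2\mu\,\lambda\wedge(d\lambda)^m ,
\]
and by continuity this holds everywhere. Restrict it to $M$ and multiply by $(\tau+i0)^{-N-1}$. The left side becomes the exact current $d\big((\tau+i0)^{-N}\chi\big)$, so \eqref{eq:futaki} vanishes.
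\end{proof}

\section{Calabi--Yau bundles over K\"ahler--Einstein manifolds}\label{sec:bundles}

\subsection{Coordinates and the volume function}
Let $Y$ be as in \eqref{eq:Y}. Take local coordinates $z$ on $B$ and a local frame $e$ of $\mcL$, and write $dz$ for the corresponding frame of $K$. Then the points of $Y$ are
\[
u_0=w_0^n\,e,\qquad u_1=w_1^n\,(dz)^ne^{-1},\qquad u_2=w_0w_1\,dz ,
\]
where $(w_0,w_1)\neq0$ is determined up to $(\zeta w_0,\zeta^{-1}w_1)$ with $\zeta^n=1$. The form $\Omega:=dz\wedge dw_0\wedge dw_1$ does not depend on the choices. The torus $T$ multiplies $w_0$ and $w_1$ by unit scalars, and we identify $\mft$ with $\R^2$ accordingly. The flow of $X_\alpha$ is $w_i\mapsto e^{\alpha_is}w_i$, so that $\bbJ X_\alpha=\alpha\in\mft$. The subspace $\mft_0$ is spanned by $(1,-1)$.

The functions $\rho_i:=|u_i|^{2/n}$, $i=0,1$, are smooth, since locally each is $|w_i|^2$ times a positive function on $B$. Put $t_i:=\log\rho_i$, and let $g_B$ be the product metric. Where $w_0w_1\neq0$ we have
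\begin{equation}\label{eq:ti}
i\ddb t_0=\sum a_j\omega_j,\qquad i\ddb t_1=\sum b_j\omega_j,\qquad \rho_0\rho_1=\frac{|w_0w_1|^2}{\det g_B}.
\end{equation}
For every $\alpha$ the hypersurface $\{\rho_0+\rho_1=1\}$ meets each orbit of $X_\alpha$ once, and we identify it with $M$. We write $\ell_j(y):=a_jy_0+b_jy_1$.

\begin{lemma}\label{lem:V0}
The volume function of $M$ is $V=(c/n)V_0$, where $|c|>0$ depends only on the $(B_j,\omega_j)$.
\end{lemma}

\begin{proof}
Let $\theta_i:=\operatorname{Im}\partial t_i$ and $t:=\rho_1|_M$. The smooth invariant form $\eta:=\operatorname{Im}\partial(\rho_0+\rho_1)$ restricts on $M$ to $(1-t)\theta_0+t\theta_1$. Thus $\eta(\alpha)=\alpha_0(1-t)+\alpha_1t$, and by \eqref{eq:ti}
\[
d\eta=dt\wedge(\theta_1-\theta_0)+\sum\ell_j(1-t,t)\,\omega_j .
\]
Since $m=d+1$, it follows that
\[
\eta\wedge(d\eta)^m=\pm m!\,P(1-t,t)\,dt\wedge\theta_0\wedge\theta_1\wedge\prod_j\frac{\omega_j^{d_j}}{d_j!}.
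\]
The integral of $\theta_0\wedge\theta_1$ over a principal $T$-orbit is $\pm4\pi^2/n$. Now apply Lemma \ref{lem:V}.
\end{proof}

\subsection{Crossing the null cone}\label{sec:solve}
Fix $\alpha$ with $\alpha_0,\alpha_1>0$ and $\alpha_0+\alpha_1=N$. By \eqref{eq:signs}, $\ell_j(1-x,-x)$ has the sign of $a_j$ for all $x\in[0,1]$. Choose the sign in
\[
f(x):=\pm P(1-x,-x)
\]
so that $f>0$ on $[0,1]$, and put
\[
\sigma(x):=\alpha_0(1-x)-\alpha_1x=\alpha_0-Nx .
\]
The function $\sigma$ vanishes at $x_*:=\alpha_0/N\in(0,1)$. We shall reduce the Monge--Amp\`ere equation to
\begin{equation}\label{eq:ode}
\sigma F'+N^2F=f .
\end{equation}
The operator on the left multiplies $\sigma^j$ by $N(N-j)$, and $\deg f\leq N-2$. Hence \eqref{eq:ode} has polynomial solutions of degree at most $N$, and these differ by multiples of $\sigma^N$. Let $F$ be the one with $F(0)=0$.

\begin{lemma}\label{lem:closing}
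We have $F(1)=0$ if and only if $\alpha$ satisfies condition (a) of Theorem C. In that case $F>0$ on $(0,1)$, and the zeros of $F$ at $0$ and $1$ are simple.
\end{lemma}

\begin{proof}
Consider the rational $1$-form
\[
\vartheta:=\frac{(y_0-y_1)\,P(y)\,(y_0\,dy_1-y_1\,dy_0)}{(\alpha_0y_0+\alpha_1y_1)^{N+1}}
\]
on the projective line. The derivative of $V_0$ in the direction $(1,-1)$ is $-N\int_\gamma\vartheta$, where $\gamma$ is the arc $[1-t:t]$, $0\leq t\leq1$. In the coordinate given by $[y_0:y_1]=[1-x:-x]$, equation \eqref{eq:ode} shows that
\[
\vartheta=\pm f\sigma^{-N-1}dx=\pm d(F/\sigma^N).
\]
The only pole of $F/\sigma^N$ on the projective line is $x_*$. It does not lie on $\gamma$, which runs from $x=0$ to $x=1$ through $x=\infty$. So the derivative equals $\pm NF(1)/\sigma(1)^N$, and the first claim follows.

At any zero of $F$ in $[0,1]$ we have $\sigma F'=f>0$. Thus $F'>0$ at zeros to the left of $x_*$, $F'<0$ at zeros to the right, and $F(x_*)\neq0$. Since $F'$ has opposite signs at consecutive simple zeros, there is at most one zero on each side of $x_*$. These are $0$ and $1$, and $F'(0)>0$.
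\end{proof}

Assume for the rest of the section that (a) holds. Define functions $\psi_0,\psi_1$ on $(0,1)$ by
\[
\psi_0'=-N+x\frac{F'}F,\qquad\psi_1'=N+(1-x)\frac{F'}F,\qquad\psi_0+\psi_1=\log F .
\]
By Lemma \ref{lem:closing}, $\psi_0-\log(1-x)$ and $\psi_1-\log x$ are analytic on $[0,1]$. For $r>0$ and $x\in[0,1]$ put
\begin{equation}\label{eq:chart}
\rho_0=r^{\alpha_0}e^{\psi_0(x)},\qquad\rho_1=r^{\alpha_1}e^{\psi_1(x)} .
\end{equation}
For $0<x<1$, equation \eqref{eq:ode} gives
\begin{equation}\label{eq:jac}
\det\frac{\partial(t_0,t_1)}{\partial(\log r,x)}=\alpha_0\psi_1'-\alpha_1\psi_0'=N^2+\sigma\frac{F'}F=\frac fF>0 .
\end{equation}
So $\alpha_0\psi_1-\alpha_1\psi_0$ increases from $-\infty$ to $\infty$, and \eqref{eq:chart} is a bijection from $\R_+\times[0,1]$ onto $[0,\infty)^2\setminus\{0\}$. It is analytic. Its Jacobian is also nonzero at $x=0$ and $x=1$, because $\rho_1$ and $\rho_0$, respectively, vanish simply there. Hence $r$ and $x$ are analytic functions of $(\rho_0,\rho_1)$. In particular they are smooth $T$-invariant functions on all of $Y$, with $X_\alpha r=2r$ and $X_\alpha x=0$.

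\begin{proposition}\label{prop:solution}
The function $\tau:=r\,\sigma(x)$ satisfies condition (b) of Theorem C. The metric $h$ that it defines has the signature $(p,q)$ stated there.
\end{proposition}

\begin{proof}
We compute where $0<x<1$. Put $y:=(r(1-x),-rx)$. Since $(1-x)\psi_0'-x\psi_1'=-N$,
\[
y_0\,dt_0+y_1\,dt_1=\sigma\,dr-Nr\,dx=d\tau .
\]
Thus $y_i=\partial\tau/\partial t_i$. Writing $G_{il}:=\partial y_i/\partial t_l$ and using \eqref{eq:ti}, we get
\begin{equation}\label{eq:form}
i\ddb\tau=\sum_j\ell_j(y)\,\omega_j+\sum_{i,l}G_{il}\;i\,\partial t_i\wedge\bar\partial t_l .
\end{equation}
The Jacobian of $y$ with respect to $(\log r,x)$ is $-r^2$. By \eqref{eq:jac}, $\det G=-r^2F/f$. Also $P(y)=\pm r^df$ and $\rho_0\rho_1=r^NF$. So in the coordinates $(z,w_0,w_1)$,
\[
\det(\partial_a\partial_{\bar b}\tau)=\frac{P(y)\det g_B\,\det G}{|w_0w_1|^2}=\frac{P(y)\det G}{\rho_0\rho_1}=\mp1 .
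\]
By continuity this holds on all of $Y$. Finally, $\det G<0$, so the fibres have signature $(1,1)$, and $\ell_j(y)$ has the sign of $a_j$.
\end{proof}

We now regard $\ell_j=\ell_j(y)$ as a nowhere vanishing function on $Y$. Let $H_j\subset TY$ be the horizontal lift of $TB_j$ for the Chern connections of $\mcL$ and $K$. By \eqref{eq:form}, the $H_j$ are orthogonal to each other and to the fibres, and $h$ restricts to $H_j$ as $\ell_j$ times the metric of $B_j$.

\subsection{Holonomy}

\begin{proposition}\label{prop:holonomy}
The holonomy group of $h$ is $\SU(p,q)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:potential} the group lies in $\SU(p,q)$, so it suffices to determine its Lie algebra $\mathfrak h$.

Fix a point of $B$. Choose coordinates $z_j$ on $B_j$, centred there, in which $\omega_j$ has a potential $\phi_j=|z_j|^2+O(|z_j|^4)$. Rescale $w_0$ and $w_1$ by holomorphic functions so that
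\[
t_0=\log|w_0|^2+\sum a_j\phi_j,\qquad t_1=\log|w_1|^2+\sum b_j\phi_j .
\]
Then
\[
\tau=\tau|_{z=0}+\sum_j\ell_j|_{z=0}\,|z_j|^2+O(|z|^4).
\]
The error term does not affect those components of the curvature at $z=0$ that have at least one index along the fibre. Let $e$ be a $(1,0)$-vector in $H_j$, and let $u$ be a $(1,0)$-vector tangent to the fibre. The displayed terms are invariant under $\prod_j\operatorname{U}(d_j)$. So, for $(1,0)$-vectors $c$ and $e'$, the component $R(e,\bar u,c,\bar e')$ involves only the fibre part of $c$ and the $H_j$-part of $e'$. For such $c$ and $e'$, the usual formula for the curvature of a K\"ahler metric gives
\begin{equation}\label{eq:curv}
R(e,\bar u,c,\bar e')=-(\ddb\log|\ell_j|)(c,\bar u)\;h(e,\bar e'),
\end{equation}
where $\ddb$ is taken along the fibre.

The form $\ddb\log|\ell_j|$ is not identically zero on the fibre. Otherwise $\log|\ell_j|$ would be pluriharmonic on $\C^2\setminus\{0\}$ and would extend across the origin, where it tends to $-\infty$. By analyticity we can choose a point at which $\tau\neq0$ and all of these forms are nonzero. Let $W$ be the complex orthogonal complement of $X$ at this point. Then $W=\bigoplus_jH_j\oplus\C u$, with $u$ tangent to the fibre. Since $X\log|\ell_j|$ and $k\log|\ell_j|$ are constant, $\ddb\log|\ell_j|$ annihilates $X$. On the fibre it is therefore a nonzero real multiple of the restriction of $h$ to $\C u$.

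By \eqref{eq:curv}, the curvature endomorphism $R(e+\bar e,u+\bar u)$ is a nonzero real multiple of
\[
c\longmapsto h(c,\bar u)\,e-h(c,\bar e)\,u .
\]
As $j$ and $e$ vary, these maps span the $(-1)$-eigenspace of an involution of the simple Lie algebra $\su(W)$. Hence they generate it, and $\su(W)\subset\mathfrak h$. Their images span $W$.

The algebra $\mathfrak h$ also contains the endomorphisms $(\nabla_cR)(a,b)$. Differentiating \eqref{eq:RX} gives $(\nabla_cR)(a,b)X=-R(a,b)c$, and so $\mathfrak hX\supset W$. Consider the decomposition
\[
\su(p,q)=\su(W)\oplus\R\oplus W ,
\]
in which the last component of an endomorphism is the $W$-part of its value on $X$. We have shown that $\mathfrak h$ contains the first summand and projects onto the last. Taking brackets with $\su(W)$, and using $\dim_\C W\geq2$, we see that $\mathfrak h$ contains the last summand. That summand generates $\su(p,q)$.
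\end{proof}

\subsection{Completeness}

\begin{proposition}\label{prop:complete}
The hypersurfaces $S_\pm:=\{\tau=\pm1\}$ are geodesically complete.
\end{proposition}

\begin{proof}
There is an orthogonal splitting $TS_\pm=\bigoplus_jH_j\oplus\R k\oplus E$, where $E$ is the complex line in the fibre orthogonal to $X$. The metric is definite on each summand. Changing signs on the negative summands gives a Riemannian metric $g^\sharp$.

On $S_\pm$ we have $r=1/|\sigma|\geq1/N$. So $r$ is proper there, and each $|\ell_j|$ is bounded below. The form $dr$ vanishes on the $H_j$ and on $k$, and $dr(X)=2r$. Moreover $h^{-1}(dr,dr)/r$ is homogeneous of degree zero, and hence bounded. It follows that $|dr|^2_{g^\sharp}\leq Cr+4r^2\leq C'r^2$. Thus $\log r$ is proper and Lipschitz, and $g^\sharp$ is complete.

In a local trivialisation of $S_\pm\to B$, the Hamiltonian of the geodesic flow is $\sum_j\ell_j^{-1}I_j+I$. Here $I$ and the $\ell_j$ are $T$-invariant functions on the cotangent bundle of the fibre. The function $I_j$ is the squared norm, in the metric of $B_j$, of the restriction of a covector to $H_j$. The curvature of the connection is a sum of forms pulled back from the factors. So the trivialisation can be chosen such that $I_j$ depends only on the variables of $T^*B_j$ and on the momenta of $T$. Hence each $I_j$ Poisson commutes with the Hamiltonian.

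Along a geodesic, the $H_j$-component of the velocity therefore has squared $g^\sharp$-norm $I_j/|\ell_j|$ with $I_j$ constant, and this is bounded. The $k$-component is constant because $k$ is a Killing field of constant length. Conservation of energy then bounds the $E$-component. A geodesic with bounded speed for a complete Riemannian metric extends for all time.
\end{proof}

\subsection{Proof of Theorem C}

\begin{proof}[Proof of Theorem C]
Suppose (b) holds. By Lemma \ref{lem:potential} and Proposition \ref{prop:thomas}, $\tau$ defines a projective structure on the closed manifold $M$ to which Theorem B applies, with $k=\alpha$. Lemma \ref{lem:V0} then gives (a).

Suppose (a) holds. Proposition \ref{prop:solution} gives (b). The curved orbits of this solution are the sets $\{x<x_*\}$, $\{x=x_*\}$ and $\{x>x_*\}$, which are nonempty and connected. The remaining claims are Propositions \ref{prop:holonomy} and \ref{prop:complete}.
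\end{proof}

\section{Rigidity of the flat model}\label{sec:rigidity}

Let $\nu$ and $h_0$ be as in Theorem D, and let $S\subset\R^\nu$ be the Euclidean unit sphere. The cone in Proposition \ref{prop:thomas} is a density bundle, so for every projective structure on $S$ it is $\R^\nu\setminus\{0\}$, with $X$ the Euler field. A parallel tractor metric is then a Ricci-flat cone metric whose Cartesian components are homogeneous of degree $0$.

For a homogeneous tensor field, $\|\cdot\|_j$ denotes the $H^j(S)$-norm of its Cartesian components. We fix an integer $s\geq\nu/2$, so that $H^s(S)$ is an algebra, and put $j_0:=s+\nu+8$. Constants $C$ depend only on $h_0$ and $s$.

\subsection{A linear estimate}

\begin{lemma}\label{lem:fourier}
Let $\Box:=h_0^{ab}\partial_a\partial_b$. If $f$ is smooth on $\R^\nu\setminus\{0\}$ and homogeneous of degree $-2$, then $\|f\|_s\leq C\|\Box f\|_s$.
\end{lemma}

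\begin{proof}
Let $0<\lambda<\nu$, and let $\mathcal Y_l$ be a spherical harmonic of degree $l$, extended homogeneously of degree $0$. The Fourier transform of $|x|^{-\lambda}\mathcal Y_l$ is
\[
i^{-l}\pi^{\lambda-\nu/2}\,\frac{\Gamma((l+\nu-\lambda)/2)}{\Gamma((l+\lambda)/2)}\,|\xi|^{\lambda-\nu}\mathcal Y_l ;
\]
see \cite[Chapter III, \S3.3]{St}. The quotient of Gamma functions is comparable to $(1+l)^{\nu/2-\lambda}$. So if $\phi$ is homogeneous of degree $-\lambda$ and smooth away from the origin, then $\hat\phi$ is also smooth away from the origin, and
\begin{equation}\label{eq:shift}
\|\hat\phi\|_t\asymp\|\phi\|_{t+\nu/2-\lambda}.
\end{equation}

Put $g:=\Box f$ on $\R^\nu\setminus\{0\}$. Both $f$ and $g$ are locally integrable on $\R^\nu$. The distribution $\Box f-g$ is supported at the origin and is homogeneous of degree $-4>-\nu$, so it is zero. Hence $\hat g=-4\pi^2Q\hat f$, where $Q(\xi)=h_0^{ab}\xi_a\xi_b$.

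The function $Q|_S$ has zero as a regular value. Near a zero, take coordinates in which $Q=x_1$. A smooth function $\phi$ then satisfies
\[
\phi(x_1,x')=\int_0^1\partial_1(Q\phi)(\theta x_1,x')\,d\theta .
\]
For $0<\theta\leq1$ the substitution $x_1\mapsto\theta x_1$ has norm at most $\theta^{-1/2}$ on $H^j$ of a coordinate cube. Therefore $\|\phi\|_j\leq C\|Q\phi\|_{j+1}$ for each integer $j\geq0$, and so $\|\phi\|_t\leq C\|Q\phi\|_{t+2}$ for $t:=s+2-\nu/2$. Applying \eqref{eq:shift} with $\lambda=2$ and with $\lambda=4$ gives
\[
\|f\|_s\leq C\|\hat f\|_t\leq C\|\hat g\|_{t+2}\leq C\|g\|_s. \qedhere
\]
\end{proof}

\subsection{Coordinates controlled by the curvature}
Harmonic coordinates are not available in indefinite signature. We use instead a Coulomb gauge for the tractor connection, which is an elliptic condition on $S$.

\begin{lemma}\label{lem:gauge}
Let $h$ be a cone metric with $\epsilon:=\|h-h_0\|_{C^{j_0}(S)}$ sufficiently small. There are coordinates on $\R^\nu\setminus\{0\}$, homogeneous of degree one, in which the Christoffel symbols $\Gamma$ and the curvature $R$ of $h$ satisfy
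\[
\|h-h_0\|_{s+2}+\|\Gamma\|_{s+2}\leq C\|R\|_{s+2},\qquad\|R\|_{s+4}\leq C\epsilon .
\]
\end{lemma}

\begin{proof}
The Levi-Civita connection on covectors restricts over $S$ to a connection $d+A$ on a trivial bundle, with $\|A\|_{C^{j_0-1}}\leq C\epsilon$. Its curvature $F_A$ is the restriction of $R$. For each coordinate covector $e$, solve
\[
d^*(d\varphi+A\varphi)=0,\qquad\int_S(\varphi-e)=0 ,
\]
where $d^*$ is taken with the round metric. A Neumann series gives a solution with $\|\varphi-e\|_{j_0-1}\leq C\epsilon$, and it is smooth by elliptic regularity. The form $\beta:=d\varphi+A\varphi$ satisfies $d^*\beta=0$ and $d\beta=F_A\varphi-A\wedge\beta$. Since $H^1(S)=0$,
\[
\|\beta\|_{s+3}\leq C\|d\beta\|_{s+2}\leq C\|R\|_{s+2}+C\epsilon\|\beta\|_{s+2}.
\]
For small $\epsilon$ the last term can be absorbed.

Extend the components of $\varphi$ homogeneously of degree $0$. The equation $\nabla X=\id$ says that $\Gamma(X,\cdot)=0$. Hence $\nabla_X\varphi=0$, and $\nabla\varphi$ is the homogeneous extension of $\beta$. The function $y:=\varphi(X)$ has degree one, and $dy=\varphi+(\nabla\varphi)(X)$. Therefore
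\[
\|\nabla dy\|_{s+2}\leq C\|\beta\|_{s+3}\leq C\|R\|_{s+2}.
\]

The $\nu$ functions $y$ obtained in this way form a homogeneous map that is $C\epsilon$-close to the identity in $C^{s+7}(S)$. They are thus global coordinates, and passing to them changes the norms in question by bounded factors. In these coordinates the Christoffel symbols are the components of $-\nabla dy$, which gives the bound on $\Gamma$. The first derivatives of $h$ are products of $\Gamma$ and $h$. By the Poincar\'e inequality, $\|h-h_1\|_{s+2}\leq C\|R\|_{s+2}$ for a constant form $h_1$ close to $h_0$. A linear change of coordinates close to the identity makes $h_1=h_0$. The last bound holds in the original coordinates, and hence in the new ones.
\end{proof}

\subsection{Proof of Theorem D}

\begin{proof}[Proof of Theorem D]
We work in the coordinates of Lemma \ref{lem:gauge}. The components of $R$ are homogeneous of degree $-2$. Since $h$ is Ricci-flat, the second Bianchi identity gives $\nabla^a\nabla_aR=R*R$, where $*$ denotes a bilinear contraction using $h$. In coordinates this reads
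\[
\Box R=(h_0^{ab}-h^{ab})\,\partial_a\partial_bR+\Gamma*\partial R+\partial\Gamma*R+\Gamma*\Gamma*R+R*R .
\]
By Lemma \ref{lem:gauge}, the right side has $H^s$-norm at most $C\|R\|_{s+2}^2$. Lemma \ref{lem:fourier} and interpolation now give
\[
\|R\|_s\leq C\|R\|_{s+2}^2\leq C\|R\|_s\|R\|_{s+4}\leq C\epsilon\|R\|_s .
\]
If $\epsilon$ is small enough, then $R=0$.
\end{proof}

\section{Realisation}\label{sec:realisation}

\subsection{Proof of Theorem A}

\begin{proof}[Proof of Theorem A]
Take $B=\CP^{p-1}\times\CP^{q-1}$ with the Fubini--Study forms $i\ddb\log(1+|z|^2)$, so that $\kappa_1=p$ and $\kappa_2=q$. If a factor is a point, we omit it together with its data. For $n\geq1$ let $\mcL:=\mathcal O(-np-1,\,1)$. Then
\[
(a_1,b_1)=\Big(p+\frac1n,\,-\frac1n\Big),\qquad(a_2,b_2)=\Big(-\frac1n,\,q+\frac1n\Big).
\]
Thus \eqref{eq:signs} holds, and the signature in Theorem C is $(p,q)$.

As $n\to\infty$, the polynomial $P$ tends to a positive multiple of $y_0^{p-1}y_1^{q-1}$. By the Beta integral, $V_0$ then tends to a positive multiple of $\alpha_0^{-p}\alpha_1^{-q}$, locally uniformly. On the segment $\alpha_0+\alpha_1=p+q$ this limit has a strict minimum at $(p,q)$. So for all large $n$ the function $V_0$ has a local minimum $\alpha^{(n)}$, with $\alpha^{(n)}\to(p,q)$. Theorem C gives a closed projective manifold $M_n$ with the three required properties.

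Since $B$ is simply connected, $\pi_1(M_n)=\pi_1(Y)$ is a quotient of the fundamental group $\Z_n$ of the fibre. It is generated by a circle in a fibre of $\{u_1=u_2=0\}$, which is $\mcL$ without its zero section. The order of this circle also divides the degree of $\mcL$ on any line in a factor of $B$. That degree is $-np-1$ or $1$, and so is prime to $n$. Hence $M_n$ is simply connected.

As the holonomy is $\SU(p,q)$ with $p+q\geq3$, the only parallel tractor complex structures are $\pm\bbJ$. So the projective structure determines $k$ up to sign, and by Lemma \ref{lem:V} it determines $|V(k)|$. By Lemma \ref{lem:V0} this number equals $|c|\,V_0(\alpha^{(n)})/n$. It is nonzero for large $n$ and tends to zero, so it takes infinitely many values.
\end{proof}

\subsection{Dimension five}
Let $B=\CP^1$ and $\mcL=\mathcal O(-n-l)$, where $n$ and $l$ are coprime positive integers. For $l<n$ the manifold $Y$ is the cone over the Riemannian Sasaki--Einstein manifold $Y^{n,l}$ of \cite{GMSW1}. Condition \eqref{eq:signs} means that $l>n$. These are among the non-convex toric cones of \cite{CGMS}.

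\begin{proposition}
Let $l>n$. Then $M$ is diffeomorphic to $S^2\times S^3$.
\begin{enumerate}
\item[(a)] If $3l^2>4n^2$, then condition (b) of Theorem C holds for no $\alpha$.
\item[(b)] If $3l^2<4n^2$, then it holds for exactly two values of $\alpha$, and the resulting projective structures, with holonomy $\SU(2,1)$, are inequivalent. All orbits of $k$ are closed if and only if $4n^2-3l^2$ is a perfect square.
\end{enumerate}
\end{proposition}

\begin{proof}
As in the proof of Theorem A, $M$ is simply connected. The homotopy sequence of $M\to S^2$ gives $H_2(M)=\pi_2(M)\cong\Z$. Also $M$ is spin, because $Y$ has trivial canonical bundle. Smale's classification \cite{Sm} gives $M\cong S^2\times S^3$.

Here $a_1=1+l/n$ and $b_1=1-l/n$, and
\[
V_0=\frac1{2\alpha_0\alpha_1}\Big(\frac{a_1}{\alpha_0}+\frac{b_1}{\alpha_1}\Big).
\]
On the segment $\alpha_0+\alpha_1=3$ put $\varrho:=\alpha_0/\alpha_1$. Then $V_0$ is a positive multiple of $\big(l+n-(l-n)\varrho\big)(1+\varrho)^3/\varrho^2$. Its critical points are the positive roots of
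\[
(l-n)\varrho^2-l\varrho+(l+n)=0 .
\]
The discriminant is $4n^2-3l^2$. When the roots are real, both lie in $(0,l/(l-n))$, where $V_0>0$. Since $V_0$ is strictly monotone between them, the two values of $|V(k)|$ differ. Finally, the orbits of $k$ are all closed exactly when $\varrho$ is rational.
\end{proof}

\begin{remark}
The first case of (b) is $(n,l)=(7,8)$, with roots $\varrho=3$ and $\varrho=5$. For $\varrho=3$ we have $\sigma=\frac94-3x$ and $7F=\frac12+\frac79\sigma-\frac{16}{81}\sigma^3$. For $(n,l)=(8,9)$ the roots are irrational, and the generic orbit of $k$ is dense in a $2$-torus.
\end{remark}

\subsection{Other bases}

\begin{proposition}
Condition (a) of Theorem C holds for some $\alpha$ in each of the following cases:
\begin{enumerate}
\item[(a)] $d$ is even, and the data are any that satisfy \eqref{eq:signs};
\item[(b)] $B$ is a compact K\"ahler--Einstein manifold with $\kappa\neq0$, $\mcL=K^{n+1}$, and $n$ is large.
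\end{enumerate}
\end{proposition}

\begin{proof}
At the two ends of the segment, $V_0$ tends to infinity with the signs of $P(1,0)$ and $P(0,1)$, respectively. By \eqref{eq:signs} these signs agree when $d$ is even, which gives (a). In case (b) we have $(a_1,b_1)=(\kappa+\kappa/n,-\kappa/n)$. So $V_0$ tends to a nonzero multiple of $\alpha_0^{-d-1}\alpha_1^{-1}$ as $n\to\infty$, and we argue as for Theorem A.
\end{proof}

\begin{remark}
Let $B$ be a K3 surface and $\mcL^{-1}$ an ample line bundle, and give $B$ the Ricci-flat K\"ahler metric in the corresponding class. Take $n=1$. Then $b_1=-a_1$, and $\alpha=(2,2)$ is critical by symmetry. The field $k$ generates a free circle action, whose quotient is the smooth projective threefold $\mathbb P(\mcL\oplus\mcL^{-1})$. By \cite[Theorem D]{GNW}, this threefold carries a c-projective structure that compactifies K\"ahler--Einstein metrics on both sides of a strictly pseudoconvex hypersurface. One side is a disc bundle of the kind treated in \cite{Cal,EXX}. The other side is indefinite, and it closes up smoothly along the second section.
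\end{remark}

\end{document}
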